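\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introzero}{Theorem~\ref{thm:zero}}
\newtheorem*{introtame}{Theorem~\ref{thm:tame}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dpf}{\mathrm{D}_{\mathrm{pf}}}
\newcommand{\Ddg}{\mathrm{D}^{\mathrm{dg}}_{\mathrm{pf}}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
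\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Geometricity via wall-crossing]{Geometricity for derived categories\\
of algebraic stacks via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14A20, 14L24}
\keywords{Differential graded category, Derived category, Algebraic stack,
Torus action, Wall-crossing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergh, Lunts and Schn\"urer that
perfect complexes on a smooth, proper Deligne--Mumford stack in characteristic
zero, or on a smooth, projective, tame stack over any field, form a geometric
dg~category. The proof does not use destackification, root stacks or gluing of
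dg~categories. It alternates between passing to projective bundles and crossing
a wall for a torus action. Each step can only enlarge the derived category,
and finitely many steps lead to a smooth projective scheme.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The perfect complexes on a scheme or an algebraic stack $X$ over a field $k$
form a triangulated category $\Dpf(X)$ with a natural dg~enhancement $\Ddg(X)$.
Following Orlov \cite{Orl16}, one calls a dg~category \emph{geometric} if it is
quasi-equivalent to the full dg~subcategory of $\Ddg(Z)$ given by an admissible
subcategory of $\Dpf(Z)$, for some smooth projective $k$-scheme $Z$. Here
\emph{admissible} means that the inclusion has both adjoints. Orlov showed that
such a dg~category is saturated, that is, smooth, proper and triangulated, and
he asked about the converse. Stacks are a natural test case. Bergh, Lunts and
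Schn\"urer settled this case with the following two results
\cite[Theorems~6.6 and~6.4]{BLS16}, of which we give a new proof.

\begin{introzero}
If $k$ has characteristic zero, then $\Ddg(X)$ is geometric, and hence
saturated, for every smooth and proper Deligne--Mumford stack $X$ over $k$.
\end{introzero}

\begin{introtame}
For any field $k$, the dg~category $\Ddg(X)$ is geometric, and hence saturated,
for every smooth, projective and tame algebraic stack $X$ over $k$.
\end{introtame}

The second theorem allows non-reduced stabilizers and imperfect fields. It
covers the equivariant derived category for a proper action of a linear
algebraic group on a smooth quasi-projective variety, provided that the
stabilizers are linearly reductive and there is a projective geometric quotient.

The only earlier proof known to us is the one in \cite{BLS16}. It has three
substantial inputs. The destackification theorem \cite{Ber17,BR19} replaces $X$
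by an iterated root stack over a smooth projective scheme. A semiorthogonal
decomposition, established with the help of conservative descent \cite{BS20},
cuts the derived category of this root stack into geometric pieces. Orlov's
gluing theorem \cite[Theorem~4.15]{Orl16} then produces a single variety which
accommodates all the pieces.

We use none of these. The category $\Dpf(X)$ is never decomposed; it is carried
as a whole along a chain of fully faithful functors. The main step is a
computation with a graded ring, which is the same in all characteristics. As in
\cite{BLS16}, resolution of singularities enters only in the passage from
projective to proper stacks.

Several of our tools have a history. The modification in Section~\ref{sec:wall}
is a stacky form of a weighted blowup used to resolve cyclic quotient
singularities by induction on the order of the group; see Fujiki \cite{Fuj74},
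and especially Buonerba \cite{Buo15}, who globalizes such blowups by means of a
faithful character. Embeddings of derived categories under modifications of this
kind were found by Kawamata \cite{Kaw05} in the toroidal case. The closest
statement to our Theorem~\ref{thm:wall} is due to Krug, Ploog and Sosna
\cite[Theorem~B]{KPS18}. They treat a cyclic group which acts on a complex
variety, freely away from the fixed locus and by a single character on its
normal bundle, under the same hypothesis on the codimension as ours. We compare
categories by the method of windows \cite{VdB04,Seg11,HL15,BFK19}, which
Bodzenta and Donovan \cite{BD24} have applied to root stacks. We prove what we
need directly and do not invoke these results.

Two points appear to be new. First, the codimension hypothesis can be forced at
every stage by passing to projective bundles, and this makes gluing unnecessary.
Second, the whole wall-crossing is given by one explicit subalgebra, for which
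half of the comparison of categories holds by definition.

\subsection{Outline}
Section~\ref{sec:prelim} contains conventions and two standard lemmas. In
Section~\ref{sec:torus}, we pass to a flag bundle in order to replace $X$ by a
quotient $[U/T]$, where $T$ is a split torus and $U=\Spec_S\cA$ is affine over a
projective scheme~$S$. We then remove the factors of $T$ one at a time.

The first factor gives a grading $\cA=\bigoplus_i\cA_i$. Let $N$ be the largest
order of its stabilizers. If $N=1$, we divide by this factor. Otherwise we
multiply $U$ by $(\PP^1)^N$, after which the fixed locus of $\mu_N$ has
codimension at least $N$. In Section~\ref{sec:wall}, we consider
\[
\cB=\text{the subalgebra of $\cA$ generated by the $\cA_i$ with $i<N$},
\]
and the open subscheme $M^+\subset\Spec_S\cB$ where some function of positive
weight is non-zero. By construction, the stabilizers of the first factor on
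$M^+$ have order less than $N$. We show that $M^+$ is smooth and that
$\Dpf([U/T])$ embeds into $\Dpf([M^+/T])$. The theorems follow by induction in
Section~\ref{sec:geometricity}.

\section{Preliminaries}\label{sec:prelim}

This section collects the general facts about stacks and their derived categories
that we use. Both lemmas are well known and have counterparts in \cite{BLS16}.
We include the short proofs.

\subsection{Tame and projective stacks}
All schemes and stacks are of finite type over a field $k$, and stabilizers are
the automorphism group schemes of geometric points. A stack is \emph{tame} if
its stabilizers are finite and linearly reductive. This class of group schemes
is closed under taking subgroups. A separated tame stack $X$ has a coarse space
$\pi\colon X\to X_\cs$. The functor $\pi_*$ is exact on quasi-coherent sheaves,
we have $\pi_*\cO_X=\cO_{X_\cs}$, and the formation of the coarse space commutes
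with base change on $X_\cs$
\cite[Proposition~2.7, Theorem~3.2, Corollary~3.3]{AOV08}.

A stack is a \emph{global quotient} if the frame bundle of some vector bundle on
it is an algebraic space. Since a stack with trivial stabilizers is an algebraic
space, this says that the vector bundle is \emph{faithful}: every stabilizer acts
faithfully on the corresponding fibre. As in \cite{BLS16}, a \emph{projective}
stack is a proper global quotient whose coarse space is a projective scheme. A
morphism is \emph{projective} if it is representable, proper and has a relatively
ample line bundle.

\begin{lemma}\label{lem:coarse}
Let $X$ be a proper tame stack with projective coarse space, and let
$f\colon Y\to X$ be a projective morphism. Then $Y$ is also a proper tame stack
with projective coarse space.
\end{lemma}

\begin{proof}
The stack $Y$ is proper, and it is tame because its stabilizers are subgroups of
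those of $X$. Their orders are bounded, so they act trivially on the fibres of a
suitable positive power of an $f$-ample line bundle. This power descends to a
line bundle $\cL$ on $Y_\cs$ \cite[Theorem~10.3]{Alp13}. Each geometric fibre of
$f$ maps finitely and surjectively to the corresponding fibre of the proper
morphism $Y_\cs\to X_\cs$. Hence $\cL$ is ample on the fibres of this morphism,
and so is relatively ample.
\end{proof}

\subsection{Derived categories}
We use the standard enhancement $\Ddg(X)$, for which derived pullbacks lift to the
dg~level. For the stacks in the main theorems the choice does not matter, since
the enhancement is unique \cite{CS18}. On a smooth stack, the perfect complexes
are the complexes with bounded coherent cohomology. We write
\[
X\preceq Y
\]
if $\Ddg(X)$ is quasi-equivalent to a full dg~subcategory of $\Ddg(Y)$. This
relation is transitive. It does not include admissibility, which we only need to
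check at the end.

\begin{lemma}\label{lem:pullback}
Let $f\colon Y\to X$ be a projective morphism of smooth stacks such that
$\cO_X\to\RR f_*\cO_Y$ is an isomorphism, for instance a tower of projective
bundles. Then $X\preceq Y$. If $\Ddg(Y)$ is geometric, then so is $\Ddg(X)$.
\end{lemma}

\begin{proof}
By the projection formula, $\mathrm{L}f^*$ is fully faithful. The functor
$\RR f_*$ preserves perfect complexes, since $f$ is proper and $X$ is smooth. Thus
$\mathrm{L}f^*\colon\Dpf(X)\to\Dpf(Y)$ has the right adjoint $\RR f_*$ and the
left adjoint $\cF\mapsto(\RR f_*(\cF^\vee))^\vee$. The last claim follows because
admissibility is transitive.
\end{proof}

\section{Torus quotients}\label{sec:torus}

In this section, we introduce the class of torus actions on which the induction
takes place and reduce to this class. We also describe generators for the derived
categories of the quotients.

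Let $T=\Gm^n$, and let $e_1,\dots,e_n$ be the standard basis of its character
group $\ZZ^n$. A representation of $T$ is a graded vector space
$V=\bigoplus_\chi V^\chi$. We call $\chi$ the \emph{degree} and write $V^T$ for
the part of degree zero. If $n\ge1$, we let $G\subset T$ denote the first factor
and call the first coordinate of $\chi$ its \emph{weight}. The part of $V$ of
weight $i$ is denoted by $V_i$. The same notation is used for sheaves. Whenever
we speak of $G$ or of weights, it is understood that $n\ge 1$.

\begin{definition}
A \emph{$T$-model} is a smooth $T$-scheme with finite stabilizers of the form
$U=\Spec_S\cA$, where $S$ is a projective scheme and $\cA$ is a finitely
generated, $\ZZ^n$-graded, quasi-coherent $\cO_S$-algebra with $\cA^T=\cO_S$.
Its \emph{index} is the largest order of a stabilizer for the action of $G$.
\end{definition}

The morphism $U\to S$ is surjective, since $\cO_S$ is a direct summand of $\cA$.
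So the next lemma applies near every point of $S$. It shows in particular that
the index is finite.

\begin{lemma}\label{lem:units}
Let $T$ act with finite stabilizers on $\Spec A$, and let $u$ be a geometric point
with stabilizer $T_u$. After inverting an element of $A^T$ which does not vanish
at $u$, the ring $A$ has a unit of degree $\chi$ for every character $\chi$ which
is trivial on $T_u$. In particular, it then has units of degrees
$de_1,\dots,de_n$ for some $d>0$, and a homogeneous unit whose weight is the order
of $T_u\cap G$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of characters which are trivial on $T_u$. Over the
algebraically closed field $K$ of $u$, all orbits have the same dimension and are
therefore closed. Restriction to the orbit of $u$ is thus a graded surjection
$A\otimes_kK\to K[\Lambda]$. For $\chi\in\Lambda$, we obtain $f\in A^\chi$ and
$g\in A^{-\chi}$ which do not vanish at $u$. Invert $fg$ for each $\chi$ in a basis
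of $\Lambda$. For the last sentence, note that $\Lambda$ has finite index in
$\ZZ^n$ and surjects onto the character group of the subtorus $G/(T_u\cap G)$ of
$T/T_u$.
\end{proof}

New models will come from the following instance of geometric invariant theory.

\begin{lemma}\label{lem:git}
Let $S$ be a projective scheme and $\cB$ a finitely generated, $\ZZ^n$-graded,
quasi-coherent $\cO_S$-algebra with $\cB^T=\cO_S$. Assume that, locally on $S$, it
has units of degrees $de_2,\dots,de_n$ for some $d>0$. Let $M^+\subset\Spec_S\cB$
be the open subscheme where some local section of positive weight does not vanish.
If $M^+$ is smooth, then it is a $T$-model.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_{j\ge0}\cB^{je_1}$ is finitely generated, being the algebra
of invariants of $\cB[x]$ with $x$ of degree $-e_1$. Hence
$S'=\Proj_S\bigoplus_{j\ge0}\cB^{je_1}$ is projective.

Work locally on $S$. If a homogeneous section has positive weight, then its $d$-th
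power times a suitable unit has degree $je_1$ with $j>0$. So $M^+$ is covered by
the affine schemes $\Spec\cB[b^{-1}]$ with $b\in\cB^{je_1}$ and $j>0$. Their rings
of invariants are the standard charts of $S'$. This gives an affine invariant
morphism $M^+\to S'$ with sheaf of invariants $\cO_{S'}$. The stabilizers are
finite because $\cB[b^{-1}]$ has units of degrees $je_1,de_2,\dots,de_n$.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $U=\Spec_S\cA$ be a $T$-model.
\begin{enumerate}
\item\label{it:free} If the index is $1$, then $U_0=\Spec_S\cA_0$ is a
$(T/G)$-model and $[U/T]\cong[U_0/(T/G)]$.
\item\label{it:line} If $T$ acts on $\PP^1$ by scaling through $e_1$, then
$U\times\PP^1$ is a $T$-model.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{it:free}, Lemma~\ref{lem:units} locally gives a unit $x$ of weight $1$, so
that $\cA=\cA_0[x^{\pm1}]$. Thus $U\to U_0$ is a $G$-torsor, and both claims follow.

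For \ref{it:line}, grade $\cA[x,y]$ by $\ZZ\times\ZZ^n$, with $\cA^\chi$ in degree
$(0,\chi)$, with $x$ in degree $(1,0)$ and with $y$ in degree $(1,e_1)$. By
Lemmas~\ref{lem:units} and~\ref{lem:git}, the scheme
$U\times(\mathbb{A}^2\setminus0)$ is a $(\Gm\times T)$-model. Its index is $1$, and
we apply \ref{it:free}.
\end{proof}

The reduction to models is a form of the splitting principle.

\begin{proposition}\label{prop:flag}
Let $X$ be a smooth, projective, tame stack. Then there is a tower of projective
bundles $F\to X$ such that $F\cong[U/T]$ for a $T$-model $U$ with $n\geq 1$.
\end{proposition}

\begin{proof}
Choose a faithful vector bundle $\cE$ of rank $n\ge1$ on $X$, and let $F$ be its
bundle of complete flags. By Lemma~\ref{lem:coarse}, the smooth stack $F$ is proper
and tame, and $S=F_\cs$ is projective. Let $U\to F$ be the $T$-torsor which
trivializes the $n$ graded pieces of the universal flag. Then $U$ is smooth and
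separated, and $F=[U/T]$.

A stabilizer of the stack $U$ is a subgroup of a stabilizer of $X$. It acts
faithfully on a fibre of $\cE$, preserves a complete flag, and acts trivially on
the graded pieces. Being linearly reductive, it must be trivial. So $U$ is an
algebraic space.

Pushforward along $p\colon U\to F\to S$ is exact on quasi-coherent sheaves, because
$U\to F$ is affine and $F$ is tame. By Serre's criterion for algebraic spaces
\cite[Proposition~3.3]{Alp13}, the morphism $p$ is affine. Finally, $(p_*\cO_U)^T$
is the pushforward of $\cO_F$, which is $\cO_S$, and the stabilizers of the
$T$-action are those of $F$.
\end{proof}

\subsection{Generators and admissibility}
Fix an ample line bundle $\cO_S(1)$ on a projective scheme $S$. Given a $T$-scheme
$Y$ with an invariant morphism $p\colon Y\to S$, let $\cL(\chi,j)$ be the line
bundle on $[Y/T]$ obtained from $p^*\cO_S(j)$ by placing the local sections of
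$\cO_S(j)$ in degree $\chi$. Since taking invariants under $T$ is exact, we have
\begin{equation}\label{eq:hom}
\RR\!\Hom_{[Y/T]}\bigl(\cL(\chi,j),\cL(\psi,l)\bigr)
=\RR\Gamma\bigl(S,(\RR p_*\cO_Y)^{\chi-\psi}(l-j)\bigr).
\end{equation}
This identification is compatible with pullback along equivariant $S$-morphisms.

\begin{lemma}\label{lem:generators}
Let $U$ be a $T$-model of index at most $N$. Then $\Dpf([U/T])$ is generated, as a
thick subcategory, by the line bundles $\cL(\chi,j)$ with $j\in\ZZ$ and with $\chi$
of weight in $\{0,\dots,N-1\}$.
\end{lemma}

\begin{proof}
It suffices to generate every coherent sheaf $\cF$, which we view as a graded
$\cA$-module. By Lemma~\ref{lem:units}, the algebra $\cA$ locally has a homogeneous
unit of weight in $\{1,\dots,N\}$. So $\cF$ is generated by the pieces $\cF^\chi$ of
weight in $\{0,\dots,N-1\}$. Each piece is a quotient of a sum of sheaves
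$\cO_S(j)$. Hence $\cF$ is a quotient of a finite sum of the given line bundles.
Iterating, we get exact sequences
\[
0\to\cF'\to\cP_{m-1}\to\dots\to\cP_0\to\cF\to0
\]
in which each $\cP_i$ is such a sum. As $U$ is smooth and affine over $S$, the group
$\Ext^m(\cF,\cF')$ vanishes for $m>\dim U+\dim S$. For such $m$, the sheaf $\cF$ is a
direct summand of the complex $\cP_\bullet$ in the derived category.
\end{proof}

The next lemma follows the argument of Bondal and Van den Bergh for smooth
varieties. We use their representability theorem \cite[Theorem~1.3]{BVdB03}: on an
Ext-finite, idempotent complete triangulated category with a strong generator, every
contravariant cohomological functor of finite type is representable.

\begin{lemma}\label{lem:admissible}
Let $U$ be a $T$-model, with $n\geq 1$, such that $F=[U/T]$ is separated. If
$F\preceq Z$ for a smooth projective scheme $Z$, then $\Ddg(F)$ is geometric.
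\end{lemma}

\begin{proof}
The sheaves $\cA^\chi$ are coherent on $S$, so $\Dpf(F)$ is Ext-finite by
\eqref{eq:hom} and Lemma~\ref{lem:generators}. The diagonal $\Delta$ of $F$ is
proper, so $\Delta_*\cO_F$ is a perfect complex. Apply Lemma~\ref{lem:generators} to
the $(T\times T)$-model $U\times U$, with the ample line bundle
$\cO_S(1)\boxtimes\cO_S(1)$. We find a vector bundle $\cP$ on $F$ and an integer $m$
such that $\Delta_*\cO_F$ is built from $\cP\boxtimes\cP$ by finite sums, shifts,
summands and at most $m$ cones. Use these objects as kernels of integral transforms.
Then every $\cF\in\Dpf(F)$ is built in the same way from
$\RR\Gamma(F,\cF\otimes\cP)\otimes_k\cP$, which is a finite sum of shifts of $\cP$.
So $\cP$ is a strong generator.

Let $\Phi\colon\Dpf(F)\to\Dpf(Z)$ be the given embedding. For $C\in\Dpf(Z)$, the
functors $\Hom(\Phi(-),C)$ and $\Hom(C,\Phi(-))$ are of finite type. They are
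representable by the theorem just quoted, applied to $\Dpf(F)$ and to its opposite.
Hence $\Phi$ has both adjoints.
\end{proof}

\section{Wall-crossing for torus quotients}\label{sec:wall}

In this section, we lower the index of a model while enlarging its derived category.
Fix an integer $N\ge2$ and a $T$-model $U=\Spec_S\cA$ of index at most $N$. We assume
throughout that
\begin{equation}\label{eq:codim}
\text{the fixed locus of $\mu_N\subset G$ has codimension at least $N$ at each of
its points.}
\end{equation}

\begin{definition}
Let $\cB\subset\cA$ be the subalgebra generated by the $\cA_i$ with $i<N$, negative
$i$ included. It is quasi-coherent and $\ZZ^n$-graded. Put $M=\Spec_S\cB$. Let
$M^+\subset M$ be the open subscheme where some local section of positive weight does
not vanish, and let $q\colon M^+\to S$ be the projection.
\end{definition}

We have equivariant $S$-morphisms $U\to M\leftarrow M^+$, and by definition
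\begin{equation}\label{eq:low}
\cB_i=\cA_i\qquad\text{for }i<N.
\end{equation}

\begin{example}
The local picture is the ring $A=k[y_1,\dots,y_r,t^{\pm1}]$, with $t$ of weight $-N$
and $y_j$ of weight $a_j\in\{1,\dots,N-1\}$. Its quotient stack is
$[\mathbb{A}^r/\mu_N]$. The subalgebra generated in weights less than $N$ is
$k[y_1,\dots,y_r,t]$. The open subschemes $U=\{t\ne0\}$ and $M^+=\{y\neq0\}$ are the
semistable loci on the two sides of a wall.
\end{example}

\begin{proposition}\label{prop:wall}
The construction has the following properties.
\begin{enumerate}
\item\label{it:smooth} The algebra $\cB$ is finitely generated, and $M$ is smooth.
\item\label{it:cohomology} The natural map $\cB_i\to(\RR q_*\cO_{M^+})_i$ is an
isomorphism for $i>-N$.
\item\label{it:index} The scheme $M^+$ is a $T$-model of index less than $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements \ref{it:smooth} and \ref{it:cohomology} involve only the grading by weight
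and are local on $\Spec_S\cA_0$. So we write $U=\Spec A$ and $M=\Spec B$, fix a point
$z$ of $\Spec A_0$, and shrink freely around $z$. The connected components of $U$ are
$G$-stable and thus are cut out by idempotents of $A_0$. We may therefore assume that
$A$ is a domain. Let $J\subset B$ be the ideal generated by the elements of positive
weight, so that $M^+=M\setminus V(J)$. A product of positive weight has a factor of
positive weight. Hence
\begin{equation}\label{eq:J}
J=A_1B+\dots+A_{N-1}B.
\end{equation}

Let $\mu_d\subset G$ be the stabilizer of a geometric point $u$ of $U$ over $z$. By
Lemma~\ref{lem:units}, applied to $G$, we may assume that $A$ has a unit $t$ of weight
$-d$. Then $t\in B$ and $A=B[t^{-1}]$. If $d<N$, then $t^{-1}\in J$, so $U=M=M^+$ and
there is nothing to prove. From now on, let $d=N$. The algebra $B$ is generated over
$A_0$ by $t$ and the finite $A_0$-modules $A_1,\dots,A_{N-1}$. So it is a finitely
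generated domain of the same dimension as $A$.

\smallskip
\emph{Equations for the fixed locus.}
The fixed scheme of $\mu_N$ in $U$ contains $u$, and its ideal $I\subset A$ is
generated by $A_1,\dots,A_{N-1}$. It is smooth, as is the fixed scheme of any linearly
reductive group scheme acting on a smooth scheme \cite[Proposition~A.8.10]{CGP15}. We
have
\[
A/I=R[t^{\pm1}],\qquad R=A_0/I_0.
\]
Thus $R$ is smooth, and we may assume that it is a domain. The graded module $I/I^2$ is
projective over $R[t^{\pm1}]$, of rank $r\ge N$ by \eqref{eq:codim}. It is generated in
weights $1,\dots,N-1$, so it is the direct sum of the modules
$(I/I^2)_a\otimes_RR[t^{\pm1}]$ with $0<a<N$. After shrinking, the projective
$R$-modules $(I/I^2)_a$ are free. Lift their bases to elements $y_1,\dots,y_r\in I$ of
weights $a_1,\dots,a_r\in\{1,\dots,N-1\}$. By Nakayama's lemma, the graded module
$I/(y_1,\dots,y_r)$ is killed by an element of $1+I$, and hence by its component of
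weight zero. This component lies in $1+I_0$ and does not vanish at $z$. After inverting
it, we have $I=(y_1,\dots,y_r)A$.

The elements $y_j$ lie in $B$. For $0\le i<N$, we get
\[
I_i=\sum_j y_jA_{i-a_j}\subset(y_1,\dots,y_r)B.
\]
Since $I_i=A_i$ for $0<i<N$, this and \eqref{eq:J} show that $J=(y_1,\dots,y_r)B$. The
case $i=0$ shows that $B/J$ is a quotient of $R[t]$. Inverting $t$ turns $B/J$ into
$A/I=R[t^{\pm1}]$, so in fact
\[
B/J=R[t].
\]

\smallskip
\emph{Proof of \ref{it:smooth}.}
The subscheme $V(J)$ is smooth of dimension $\dim M-r$ and is cut out by $r$ equations.
Hence $M$ is smooth along $V(J)$. Let $\mathfrak a\subset B$ be the radical ideal of the
non-smooth locus of $M$. It is homogeneous, and we have just seen that
$\mathfrak a+J=B$. It contains $t$, because $B[t^{-1}]=A$ is smooth. For $i<0$, we have
$B_i=tA_{i+N}\subset tB$. So the ring $B/\mathfrak a$ has no negative weights, and its
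part of weight zero is therefore $B/(\mathfrak a+J)=0$. It follows that
$\mathfrak a=B$.

\smallskip
\emph{Proof of \ref{it:cohomology}.}
In view of the triangle $\RR\Gamma_J(B)\to B\to\RR\Gamma(M^+,\cO)$, we must show that the
local cohomology of $B$ lies in weights at most $-N$. The ring $B$ is regular, and $J$
has height $r$ and $r$ generators. So the only non-zero group is $H^r_J(B)$. It is
spanned by the \v{C}ech classes
\[
\frac{b}{y_1^{c_1}\cdots y_r^{c_r}},\qquad b\in B\text{ homogeneous},\quad c_j\geq 0,
\]
and such a class vanishes if some $c_j$ is zero. If $b$ has positive weight, then
$b\in(y_1,\dots,y_r)B$, and the class is a sum of classes with smaller $\sum c_j$. By
induction, $H^r_J(B)$ is spanned by classes in which $b$ has weight at most zero and all
$c_j\ge1$. These have weight at most
\[
-(a_1+\dots+a_r)\le-r\le-N.
\]

\smallskip
\emph{Proof of \ref{it:index}.}
We return to the global situation. Since $\cB_0=\cA_0$, we have $\cB^T=\cO_S$, and the
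local units of $\cA$ of degrees $de_2,\dots,de_n$ given by Lemma~\ref{lem:units} are
units of $\cB$. So $M^+$ is a $T$-model by \ref{it:smooth} and Lemma~\ref{lem:git}. By
\eqref{eq:J}, at each point of $M^+$ some function of weight $i\in\{1,\dots,N-1\}$ is
non-zero. The stabilizer of this point in $G$ is then contained in $\mu_i$.
\end{proof}

\begin{theorem}\label{thm:wall}
We have $[U/T]\preceq[M^+/T]$.
\end{theorem}

\begin{proof}
Let $\cW\subset\Dpf([M/T])$ be the thick subcategory generated by the line bundles
$\cL(\chi,j)$ with $\chi$ of weight in $\{0,\dots,N-1\}$. For two such characters $\chi$
and $\psi$, the weight of $\chi-\psi$ lies strictly between $-N$ and $N$. Hence both maps
\[
\cA^{\chi-\psi}\longleftarrow\cB^{\chi-\psi}\longrightarrow
(\RR q_*\cO_{M^+})^{\chi-\psi}
\]
are isomorphisms, the first by \eqref{eq:low} and the second by
Proposition~\ref{prop:wall}\ref{it:cohomology}. By \eqref{eq:hom}, the pullback functors
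\[
\Dpf([U/T])\longleftarrow\cW\longrightarrow\Dpf([M^+/T])
\]
preserve all Ext groups between the generators of $\cW$. So they are fully faithful. As
$\cW$ is idempotent complete, the first functor has thick image, and it is an equivalence
by Lemma~\ref{lem:generators}. Both functors lift to the dg~level because they are
pullbacks.
\end{proof}

\section{Geometricity for algebraic stacks}\label{sec:geometricity}

In this section, we carry out the induction and deduce the two theorems from the
introduction.

\begin{proposition}\label{prop:induction}
For every $T$-model $U$, there is a smooth projective scheme $Z$ with $[U/T]\preceq Z$.
\end{proposition}

\begin{proof}
We use induction on the rank $n$ of $T$ and, for fixed $n$, on the index $N$. If $n=0$,
then $U=S$ is itself smooth and projective. If $N=1$, then
Lemma~\ref{lem:operations}\ref{it:free} lowers $n$.

Let $N\ge2$. By Lemma~\ref{lem:operations}\ref{it:line}, the product
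$U'=U\times(\PP^1)^N$ is a $T$-model. Its index is at most $N$, since it maps
equivariantly to $U$. The fixed locus of $\mu_N$ in $U'$ is contained in
$U\times\{0,\infty\}^N$, so $U'$ satisfies \eqref{eq:codim}. Let $M^+$ be the result of
applying Section~\ref{sec:wall} to $U'$. Lemma~\ref{lem:pullback} and
Theorem~\ref{thm:wall} give
\[
[U/T]\preceq[U'/T]\preceq[M^+/T].
\]
By Proposition~\ref{prop:wall}\ref{it:index}, the induction hypothesis applies to $M^+$.
\end{proof}

\begin{theorem}\label{thm:tame}
For any field $k$, the dg~category $\Ddg(X)$ is geometric, and hence saturated, for every
smooth, projective and tame algebraic stack $X$ over $k$.
\end{theorem}

\begin{proof}
Let $F=[U/T]\to X$ be the tower of projective bundles from Proposition~\ref{prop:flag}.
The stack $F$ is separated, so $\Ddg(F)$ is geometric by
Proposition~\ref{prop:induction} and Lemma~\ref{lem:admissible}. Now apply
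Lemma~\ref{lem:pullback}.
\end{proof}

Every step preserves irreducibility, so the resulting scheme $Z$ is a variety when $X$ is
connected.

\begin{example}
For $X=\mathrm{B}\mu_2$, take $U=\Spec k[t^{\pm1}]$ with $t$ of weight $-2$. The first
step gives $[(\PP^1\times\PP^1)/\mu_2]$, whose coarse space has four singular points of
type $A_1$. The wall-crossing gives the minimal resolution $Z$ of this surface, and the
process stops.
\end{example}

To pass from projective to proper stacks, we follow \cite{BLS16} in using a version of
Chow's lemma. There it is obtained from results in \cite{Cho12} and \cite{Kre09}. The
weaker form below suffices for us and follows directly from resolution of singularities.
The use of the tangent bundle in its proof is modelled on \cite[Theorem~2.18]{EHKV01}.

\begin{proposition}[Chow's lemma]\label{prop:chow}
Assume that $k$ has characteristic zero. Every smooth and proper Deligne--Mumford stack
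$X$ over $k$ admits a projective birational morphism $Y\to X$ from a smooth, projective,
tame stack.
\end{proposition}

\begin{proof}
We may treat the connected components separately, so let $X$ be integral. By Chow's lemma
for algebraic spaces \cite[Theorem~IV.3.1]{Knu71}, there is a birational morphism
$S\to X_\cs$ from a projective scheme. The stack $X'=X\times_{X_\cs}S$ is proper and tame
with coarse space $S$. The projective morphism $X'\to X$ is an isomorphism over a dense
open substack $X^\circ\subset X$.

An \'etale morphism from a non-empty affine scheme to $X$ is finite over a dense open
substack. After shrinking $X^\circ$, we thus have a finite \'etale cover
$g\colon V\to X^\circ$ by a scheme. Stabilizers act freely on the fibres of $g$, so the
vector bundle $g_*\cO_V$ is faithful. Extend it to a coherent sheaf $\cE$ on $X'$
\cite[Corollaire~15.5]{LMB00}. The Grassmannian of locally free quotients of $\cE$ of rank
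$\deg g$ is projective over $X'$ and contains $X^\circ$ as an open substack. Let $Y$ be a
resolution of the closure of $X^\circ$ by blowups which do not affect $X^\circ$. It exists
because Hironaka's resolution can be made functorial for smooth morphisms
\cite[Theorem~5.1.1]{Tem12}. Then $Y\to X$ is projective and birational. By
Lemma~\ref{lem:coarse}, applied to $Y\to X'$, the stack $Y$ is proper and tame with
projective coarse space.

It remains to find a faithful vector bundle on $Y$. The tautological quotient $\cQ$ is
faithful over $X^\circ$. We claim that its sum with the tangent bundle is faithful
everywhere. Let $H$ be the stabilizer of a geometric point $y$, and suppose that $h\in H$
acts trivially on both fibres at $y$. Extend $k$ to the field of $y$. There is a
representable \'etale morphism $[W/H]\to Y$, with $W$ smooth, affine and connected, which
takes an $H$-fixed point $w$ to $y$ \cite[Lemma~2.2.3 and its proof]{AV02}. The element
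$h$ has finite order and acts trivially on the tangent space at $w$. In characteristic
zero, it therefore acts trivially on the completed local ring, and so on $W$. It then acts
on $\cQ|_W$ by a linear automorphism of finite order. This automorphism is trivial at $w$,
hence everywhere. Since the image of $W$ meets $X^\circ$, we conclude that $h=1$.
\end{proof}

\begin{theorem}\label{thm:zero}
If $k$ has characteristic zero, then $\Ddg(X)$ is geometric, and hence saturated, for
every smooth and proper Deligne--Mumford stack $X$ over $k$.
\end{theorem}

\begin{proof}
Let $f\colon Y\to X$ be as in Proposition~\ref{prop:chow}. \'Etale locally on $X$, it is a
projective birational morphism of smooth varieties in characteristic zero. Hence
$\cO_X\to\RR f_*\cO_Y$ is an isomorphism \cite[Theorem~5.10]{KM98}. Since $\Ddg(Y)$ is
geometric by Theorem~\ref{thm:tame}, the result follows from Lemma~\ref{lem:pullback}.
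\end{proof}

\end{document}
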